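\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathbf{id}}
\newcommand{\er}{\vec e_r}
\newcommand{\n}{\mathbf n}
\newcommand{\bE}{\mathbf E}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Aah}{\mathbb A_{\rm hom}}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\J}{\mathscr J}
\newcommand{\bb}{\mathfrak b}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
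\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Uniform linearization of liquid filled elastomers]{Liquid Filled Elastomers: Uniform Linearization and the Threshold for Enhancement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elastomer containing well separated pressurized droplets is linearized without any higher order regularization. The error vanishes uniformly in the number, the positions and the sizes of the droplets, and however large their surface tension is. Linearization and homogenization can therefore be performed simultaneously, at arbitrary relative rates. Our two restrictions on the liquid pressure are shown to be necessary. We also determine, at every volume fraction, exactly when a periodic array of droplets stiffens an isotropic elastomer, and we show that it may fail to stiffen an anisotropic one, whatever the surface tension.
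\end{abstract}

\maketitle

\section{Introduction}

A droplet trapped in a soft solid cannot sustain shear, but its surface resists any departure from the spherical shape. When the radius $a$ of the droplet is comparable to the ratio $\gamma/\mu$ of the surface tension to the shear modulus of the solid, the second effect can prevail, and adding liquid stiffens the material \cite{Style}. A finite strain theory of such composites was given in \cite{GLP}, and its small strain limit was homogenized by formal asymptotics in \cite{GLLP}.

The rigorous theory is due to Casado D\'iaz, Francfort, Lopez-Pamies and Mora \cite{CFLM}, who proceed in three stages. First, for a fixed cavity and a load of size $\e$, they compute the $\Gamma$-limit of the energy divided by $\e^2$, in the manner of \cite{DMNP}. To do so they add a term $\eta_\e\int|\nabla^2u|^q$, with $q>3$ and $\e^{q/3}\le\eta_\e\to0$, which keeps the deformation gradient uniformly close to the identity. Second, they homogenize the linear model. Third, they prove that the homogenized material is stiffer than the elastomer if $\gamma>2\mu a$, for an isotropic elastomer under axisymmetric shear and in the dilute limit. They expect such an enhancement for general elasticities and strains, once the surface tension and the bulk modulus of the liquid are large.

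Second gradients are also present in the later studies \cite{KM,SHK} of surface energies, while \cite{MR} needs none but deals with pressure loads only. Moreover, the two limits of \cite{CFLM} are taken one after the other, so the range of loads for which the linear model is accurate could shrink as the droplets become more numerous. For composites with purely bulk energies, linearization and homogenization are known to commute \cite{MN,GN,JS,NR}. Those results do not cover an energy carried by interfaces, which is not even defined on $H^1$.

Our first result, Theorem~\ref{thm.main}, removes the regularization and makes the linearization uniform over all suspensions of well separated droplets. No periodicity is assumed, the radii may be arbitrarily different, the liquid may be incompressible, and nothing is added to the hypotheses on the elastic energy. Theorem~\ref{thm.hom} then identifies the joint limit of small loads and small periods. Along the way we find that the reference state minimizes the energy of a droplet exactly when its pressure $p$ and its bulk modulus $\Lambda$ satisfy $p\le\Lambda$. The rest of the range $p<3\Lambda$ of \cite{CFLM} is recovered if the cavities are prevented from collapsing.

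The proof rests on an inequality for one droplet, Proposition~\ref{prop.lower}, whose remainder is cubic and can thus be summed over any number of droplets. Second order lower bounds for the isoperimetric deficit of a \emph{set} are known from \cite{Fu,CL}. Here we need one in terms of the \emph{displacement}, which is controlled only in $H^1$ of the solid. We obtain it from Wulff's inequality for a slightly perturbed ball, combined with Piola's identity and the positivity of the Jacobian.

Our second result, Theorem~\ref{thm.enh}, shows that $\gamma=2\mu a$ is the exact threshold for shear enhancement of an isotropic elastomer, at every volume fraction. This behavior had been predicted by mean field approximations \cite{MSW} and observed numerically \cite{GLLP}. For anisotropic elastomers the expectation of \cite{CFLM} turns out to be false (Proposition~\ref{prop.aniso}).

\medskip

We end this introduction with some notation and identities. The ball of radius $r$ centered at $0$ is $B_r$, and $B:=B_1$. On any sphere, $\er$ is the outer normal, and $\nabla_\tau$, $\dive_\tau$, $\Delta_\tau$ are the tangential operators. Measures are omitted from integrals, and $\bE z$ is the symmetric part of $\nabla z$. For a Lipschitz map $y:\p B_r\to\R^3$ we set
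$$
\n_y:=(\cof\nabla y)\er,\qquad V(y):=\frac13\int_{\p B_r}y\cdot\n_y=\int_{B_r}\det\nabla y .
$$
The vector $\n_y$ involves only tangential derivatives, and the last equality holds for every Lipschitz extension of $y$. Expanding the determinant and using Piola's identity $\dive\cof\nabla z=0$,
\begin{equation}\label{eq.vol}
V(\id+z)=|B_r|+\int_{\p B_r}z\cdot\er+\int_{B_r}\tr\cof\nabla z+V(z),\qquad
\int_{B_r}\tr\cof\nabla z=\int_{\p B_r}x\cdot\n_z .
\end{equation}
On $\p B$ write $z=\varphi\er+z_\tau$ with $z_\tau$ tangential, and put
$$
\bb(\varphi,\psi):=\int_{\p B}\big(\nabla_\tau\varphi\cdot\nabla_\tau\psi-2\varphi\psi\big).
$$
Since $\cof(I+G)=I+(\tr G)I-G^T+\cof G$, we have
\begin{equation}\label{eq.normal}
\n_{\id+z}=\er+\big[(2\varphi+\dive_\tau z_\tau)\er+z_\tau-\nabla_\tau\varphi\big]+\n_z .
\end{equation}
The bracket equals $(\dive z)\er-(\nabla z)^T\er$, while $2\tr\cof\nabla z=\dive((\dive z)z-(\nabla z)z)$. Hence
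\begin{equation}\label{eq.null}
2\int_B\tr\cof\nabla z=\int_{\p B}|z_\tau-\nabla_\tau\varphi|^2-\bb(\varphi,\varphi).
\end{equation}
By density this holds for all $z\in H^1(B)$ with $\varphi\in H^1(\p B)$. Finally, $P$ is the $L^2$-projection, on a sphere, onto the orthogonal complement of the affine functions. The form $\bb$ vanishes on linear functions and is $H^1$-coercive on the range of $P$.

\section{The nonlinear formulation}

\subsection{Setting}
We use the model of \cite{GLP,CFLM}. The body occupies a bounded Lipschitz domain $\Omega\subset\R^3$ and is clamped on a non-empty relatively open set $\Gamma\subset\p\Omega$ with ${\rm cap}_2(\ol\Gamma\setminus\Gamma)=0$. A subscript $\Gamma$ indicates fields vanishing on $\Gamma$. Smooth such fields are dense in $H^1_\Gamma(\Omega)$ \cite[Lemmas A.1 and A.2]{ADMLP}. The energy density of the elastomer is a Borel function $W$ with values in $[0,+\infty]$ such that
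\begin{itemize}
\item[(i)] $W(RF)=W(F)$ for all $R\in SO(3)$;
\item[(ii)] $W(I)=0$, and $W(F)=+\infty$ when $\det F\le0$;
\item[(iii)] $W\ge c\dist^2(\cdot,SO(3))$ for some $c>0$;
\item[(iv)] $W$ is of class $C^2$ near $SO(3)$.
\end{itemize}
We write $\Aa:=D^2W(I)$ and $Q(F):=\Aa F\cdot F$. This form depends only on the symmetric part of $F$ and is positive definite on symmetric matrices.

A \emph{suspension} is a finite family of balls $B^i$, with centers $x_i$ and radii $a_i$. Each has a surface tension $\gamma_i$ and contains a liquid with bulk modulus $\Lambda_i\in(0,+\infty]$, at the equilibrium pressure $p_i:=2\gamma_i/a_i$. We set
$$
S:=\Omega\setminus\bigcup_i\ol{B^i},\qquad A_i^r:=\{x:\ a_i<|x-x_i|<(1+r)a_i\}.
$$
Let $y$ be a Lipschitz deformation of the solid $S$, and let $V_i(y):=V(y|_{\p B^i})$ be the deformed volume of the $i$-th cavity. The energy of that droplet, normalized so as to vanish at $\id$, is
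$$
\J_i(y):=\gamma_i\Big(\int_{\p B^i}|\n_y|-4\pi a_i^2\Big)-p_i\big(V_i(y)-|B^i|\big)+\frac{\Lambda_i}{2|B^i|}\big(V_i(y)-|B^i|\big)^2 .
$$
If $\Lambda_i=+\infty$, the last term stands for the constraint $V_i(y)=|B^i|$. We also fix $s_0\in[0,1)$ and set
$$
\J_i(y):=+\infty\quad\text{if }V_i(y)<s_0^3|B^i| .
$$
The basic case is $s_0=0$, which only asks that volumes be non-negative. A positive $s_0$ forbids the collapse of the cavities.

\subsection{Minimality in the absence of external loads}
The function
$$
\chi(s):=\frac{2s+1}{(s^2+s+1)^2}
$$
is decreasing on $[0,+\infty)$, with $\chi(0)=1$ and $\chi(1)=1/3$.

\begin{lemma}\label{lem.id}
Let $\J_i(y)<+\infty$, and define $s\ge s_0$, $t$ and $D$ by $V_i(y)=s^3|B^i|=(1+t)|B^i|$ and $D:=\int_{\p B^i}|\n_y|-4\pi a_i^2s^2$. Then $D\ge0$ and
\begin{equation}\label{eq.split}
\J_i(y)=\gamma_iD+|B^i|\Psi,\qquad \Psi:=\frac{t^2}2\big(\Lambda_i-p_i\chi(s)\big),
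\end{equation}
with $\Psi=0$ if $\Lambda_i=+\infty$. In particular, $\id$ minimizes $\J_i$ if and only if $\chi(s_0)p_i\le\Lambda_i$.
\end{lemma}

\begin{proof}
The inequality $D\ge0$ is \eqref{eq.iso} in Appendix~A. Formula \eqref{eq.split} follows from $4\pi a_i^2\gamma_i=\frac32p_i|B^i|$ and $3s^2-2s^3-1=-(s^3-1)^2\chi(s)$. Dilations have $D=0$, whence the last assertion.
\end{proof}

\begin{remark}
For $s_0=0$ the condition reads $p_i\le\Lambda_i$. Global minimality is asserted in \cite[Lemma~2.3]{CFLM} under the weaker condition $p_i<3\Lambda_i$. That condition only ensures local minimality, because a nearly empty cavity can do better; see Proposition~\ref{prop.sharp}(a). Every pair with $p_i<3\Lambda_i$ satisfies our condition when $s_0$ is close enough to $1$.\hfill\P
\end{remark}

From now on we fix $\rho\in(0,1]$ and $p_0>0$, and we call a suspension \emph{admissible} if
\begin{gather}
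\text{the balls with centers $x_i$ and radii $(1+\rho)a_i$ are disjoint and contained in $\Omega$},\label{H1}\\
p_0\le p_i\quad\text{and}\quad\chi(s_0)p_i\le\Lambda_i\quad\text{for all }i.\label{H2}
\end{gather}
Then $\J_i\ge0$, and the effective bulk modulus $K_i:=\Lambda_i-p_i/3$ satisfies
\begin{equation}\label{eq.K}
K_i\ge\big(\chi(s_0)-\tfrac13\big)p_i\ge\big(\chi(s_0)-\tfrac13\big)p_0>0 .
\end{equation}

\section{Uniform linearization without regularization}

Given a load $f\in L^2(S;\R^3)$, we define, for $v\in W^{1,\infty}_\Gamma(S;\R^3)$,
$$
\F_\e(v):=\frac1{\e^2}\Big(\int_SW(I+\e\nabla v)+\sum_i\J_i(\id+\e v)\Big)-\int_Sf\cdot v .
$$
Let $\A$ be the space of those $v\in H^1_\Gamma(S;\R^3)$ such that, for every $i$, $v\cdot\er$ belongs to $H^1(\p B^i)$ and has zero mean if $\Lambda_i=+\infty$. On $\A$ we consider the symmetric bilinear forms given by
\begin{gather*}
q_i(v,v):=\gamma_i\int_{\p B^i}\Big(|\nabla_\tau(v\cdot\er)|^2-\frac2{a_i^2}(v\cdot\er)^2\Big)+\frac{\Lambda_i}{|B^i|}\Big(\int_{\p B^i}v\cdot\er\Big)^2,\\
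\Q(v,v):=\int_SQ(\bE v)+\sum_iq_i(v,v),
\end{gather*}
where the term containing $\Lambda_i$ is omitted if $\Lambda_i=+\infty$. The linearized energy of \cite{CFLM} is
$$
\F(v):=\frac12\Q(v,v)-\int_Sf\cdot v .
$$
By \eqref{eq.q} and Lemma~\ref{lem.rigid} below, $(\A,\Q)$ is a Hilbert space and $\F$ has a unique minimizer.

We fix a bound $N$ on the loads and call $\Omega,\Gamma,W,\rho,p_0,s_0,N$ the \emph{data}. The constants $c,C>0$ depend only on the data, and any further dependence is shown by subscripts. In particular, no constant depends on the suspension.

\begin{theorem}\label{thm.main}
There exist $c,\e_0>0$ and a function $\omega$ with $\omega(\e)\to0$ as $\e\to0$, all depending only on the data, with the following property. Consider any admissible suspension, any $f$ with $\|f\|_{L^2(S)}\le N$ and any $\e<\e_0$, and let $u$ be the minimizer of $\F$. Then:
\begin{itemize}
\item[(a)] for every $v\in W^{1,\infty}_\Gamma(S;\R^3)$,
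$$
\F_\e(v)\ge\F(u)+c\|v-u\|^2_{H^1(S)}-\omega(\e);
$$
\item[(b)] there exists $u^\e\in C^\infty_\Gamma(\ol S;\R^3)$ with $\e\|\nabla u^\e\|_{L^\infty(S)}\le\omega(\e)$ and $\F_\e(u^\e)\le\F(u)+\omega(\e)$.
\end{itemize}
In particular $|\inf\F_\e-\min\F|\le\omega(\e)$, and almost minimizers of $\F_\e$ are close to $u$ in $H^1(S)$, uniformly in the suspension.
\end{theorem}

\begin{remark}
The field $u^\e$ extends smoothly into the cavities, its Lipschitz constant being multiplied by at most $C$. For small $\e$ the map $\id+\e u^\e$ is then a diffeomorphism of $\ol\Omega$ onto its image. The theorem thus remains true if deformations are required to be smooth, or injective, or to lie in the class used in \cite{CFLM}.\hfill\P
\end{remark}

\begin{corollary}\label{cor.gamma}
Fix an admissible suspension and extend $\F_\e$ and $\F$ by $+\infty$ to $L^2(S;\R^3)$. Every sequence $(v^\e)$ with $\sup\F_\e(v^\e)<+\infty$ is bounded in $H^1(S)$, and its weak limit points lie in $\A$. Moreover, $\F_\e$ $\Gamma$-converges to $\F$ in $L^2(S;\R^3)$.
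\end{corollary}

This is the $\Gamma$-convergence statement of \cite[Theorem 3.1]{CFLM} with $\eta_\e=0$. We do not assert, as is done there, that $v^\e\cdot\er$ is bounded in $H^1(\p B^i)$; only the limit is shown to have this regularity.

\subsection{A single droplet}\label{sec.one}
The rescaling $v\mapsto v(x_i+a_i\,\cdot)/a_i$ turns the $i$-th droplet into the unit ball, with the same $p$ and $\Lambda$ and with $\gamma=p/2$. It preserves gradients and divides $\J_i(\id+v)$, $q_i(v,v)$ and all bulk integrals by $a_i^3$. In this subsection we consider the unit droplet and drop the index $i$. With $\varphi=z\cdot\er$ we have
\begin{equation}\label{eq.q}
q(z,z)=\gamma\,\bb(P\varphi,P\varphi)+K|B|\,d(z)^2,\qquad d(z):=\frac1{|B|}\int_{\p B}\varphi .
\end{equation}
By a \emph{traction} we mean a function on $\p B$ of the form
$$
\sigma=-\gamma(\Delta_\tau+2)k+\varpi,\qquad k\in C^2(\p B),\quad Pk=k,\quad\varpi\in\R,
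$$
and we set
$$
[\sigma]:=p\|k\|_{C^2}+|\varpi|,\qquad q^*(\sigma):=\gamma\,\bb(k,k)+|B|\varpi^2/K .
$$
We say that $\sigma$ is \emph{associated} with a field $w$ if $P(w\cdot\er)=k$ and $d(w)=\varpi/K$. In that case $q^*(\sigma)=q(w,w)$, and $q(w,z)=\int_{\p B}\sigma\,z\cdot\er$ for all $z$ in the domain of $q$. Every traction has zero resultant $\int_{\p B}\sigma\er$, so the trace and Poincar\'e inequalities give
\begin{equation}\label{eq.trace}
\Big|\int_{\p B}\sigma\,z\cdot\er\Big|\le C_r[\sigma]\,\|\nabla z\|_{L^1(A^r)},\qquad 0<r\le\rho .
\end{equation}

\begin{proposition}\label{prop.lower}
Let $y=\id+z$ be Lipschitz on $A^\rho$, with $\det\nabla y\ge0$ a.e.\ and $\J(y)<+\infty$. Then, for every traction $\sigma$,
$$
\J(y)\ge\int_{\p B}\sigma\,z\cdot\er-\frac12q^*(\sigma)-C[\sigma]\Big(\|\nabla z\|^2_{L^2(A^\rho)}+\J(y)+[\sigma]^2\Big).
$$
\end{proposition}

\begin{proof}
Let $s,t,D,\Psi$ be as in Lemma~\ref{lem.id}, and put $\eta:=\|\nabla z\|_{L^2(A^\rho)}$, $\varphi:=z\cdot\er$, $d:=d(z)$. Note that $|d|\le C\eta$ and $D\le2\J(y)/p_0$. We may assume that $\eta^2+D+[\sigma]^2\le c_0$, with $c_0\le1$ as small as we wish. Indeed, otherwise $\eta\le C(\eta^2+\J(y)+[\sigma]^2)$, and the claim follows from \eqref{eq.trace} and $\J\ge0$.

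\medskip\noindent{\sf Step 1: Upper bound on the volume.}
Choose $r\in(1,1+\rho)$ with $\int_{\p B_r}|\nabla_\tau z|^2\le\eta^2/\rho$. Then $\int_{\p B_r}|\n_z|\le C\eta^2$, and $|V(z|_{\p B_r})|\le C\eta^3$ by \eqref{eq.iso}. So \eqref{eq.vol} gives
$$
V(y|_{\p B_r})\le|B_r|+\int_{\p B_r}z\cdot\er+C\eta^2 .
$$
If $\det(I+G)\ge0$, then $\det(I+G)\ge1+\tr G-C|G|^2$. For $|G|\le1$ this is Taylor's formula, and for $|G|\ge1$ the right-hand side is negative when $C$ is large. Therefore
$$
V(y|_{\p B_r})-V(y|_{\p B})=\int_{B_r\setminus B}\det\nabla y\ge|B_r|-|B|+\int_{\p B_r}z\cdot\er-|B|d-C\eta^2 .
$$
Comparing the two inequalities, we obtain
\begin{equation}\label{eq.tup}
t\le d+C\eta^2 .
\end{equation}

\medskip\noindent{\sf Step 2: Control of the normal.}
Extend a field $X\in C^1(\p B;\R^3)$ to $A^\rho$ so that it vanishes near the outer sphere. Piola's identity yields
\begin{equation}\label{eq.piola}
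\Big|\int_{\p B}X\cdot\n_z\Big|=\Big|\int_{A^\rho}\cof\nabla z\cdot\nabla X\Big|\le C\|X\|_{C^1(\p B)}\,\eta^2 .
\end{equation}
Taking $X=\er$ and using \eqref{eq.normal}, we get $\int_{\p B}\er\cdot\n_y\ge4\pi+2|B|d-C\eta^2$. On the other hand, $\int_{\p B}|\n_y|=D+4\pi(1+t)^{2/3}\le D+4\pi+2|B|t$. Thus
$$
0\le\Xi:=\int_{\p B}\big(|\n_y|-\er\cdot\n_y\big)\le D+2|B|(t-d)+C\eta^2 .
$$
Together with \eqref{eq.tup}, this proves that
\begin{equation}\label{eq.key}
\Xi+|t-d|\le C(D+\eta^2).
\end{equation}

\medskip\noindent{\sf Step 3: The isoperimetric deficit.}
Let $\alpha:=\|k\|_{C^2}\le[\sigma]/p_0$, and extend $k$ to $\R^3$ as a positively $1$-homogeneous function. On $\p B$ we have $\nabla k=k\er+\nabla_\tau k$, and $\nabla^2k$ annihilates $\er$ and has norm at most $C_1\alpha$. Hence the functions $\xi\mapsto C_1\alpha|\xi|\pm k(\xi)$ are convex. Since $\alpha$ is small, $|\xi|+k(\xi)$ is the support function of a convex body $\mathcal K$, whose boundary is parametrized over $\p B$ by $\id+\nabla k$. By \eqref{eq.vol} and \eqref{eq.null},
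$$
|\mathcal K|=|B|-\tfrac12\bb(k,k)+O(\alpha^3).
$$
Wulff's inequality \eqref{eq.wulff} now reads
$$
\int_{\p B}\big(|\n_y|+k(\n_y)\big)\ge4\pi s^2\Big(\frac{|\mathcal K|}{|B|}\Big)^{1/3}\ge4\pi s^2-\frac{s^2}2\bb(k,k)-C\alpha^3 .
$$
Since $s^2\le1+C\eta$ by \eqref{eq.tup}, it follows that
\begin{equation}\label{eq.D1}
D\ge-\int_{\p B}k(\n_y)-\frac12\bb(k,k)-C\alpha(\eta^2+\alpha^2).
\end{equation}
The convex $1$-homogeneous function $C_1\alpha|\cdot|-k$ lies above its tangent plane at any $x\in\p B$. This means that
$$
k(\n_y(x))\le\nabla k(x)\cdot\n_y(x)+C_1\alpha\big(|\n_y(x)|-\er\cdot\n_y(x)\big).
$$
By \eqref{eq.normal}, \eqref{eq.piola} and $\int_{\p B}k=0$,
$$
\int_{\p B}\nabla k\cdot\n_y=\int_{\p B}\Big(k(2\varphi+\dive_\tau z_\tau)+\nabla_\tau k\cdot(z_\tau-\nabla_\tau\varphi)\Big)+O(\alpha\eta^2)=-\bb(k,\varphi)+O(\alpha\eta^2).
$$
We insert these two relations in \eqref{eq.D1}, use \eqref{eq.key}, and multiply by $\gamma$. As $\gamma\alpha\le[\sigma]$, we obtain
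\begin{equation}\label{eq.D2}
\gamma D\ge\gamma\,\bb(k,\varphi)-\frac\gamma2\bb(k,k)-C[\sigma]\big(\eta^2+D+[\sigma]^2\big).
\end{equation}

\medskip\noindent{\sf Step 4: The liquid.}
We claim that
\begin{equation}\label{eq.Psi}
\Psi\ge\varpi t-\frac{\varpi^2}{2K}-C|\varpi|^3 .
\end{equation}
If $\Lambda=+\infty$, then $t=0$ and there is nothing to prove. Otherwise, $|t|$ is small by \eqref{eq.key}, and \eqref{eq.K} gives $\Psi\ge\frac K2t^2(1-C|t|)\ge\frac K4t^2$. If $|t|\ge4|\varpi|/K$, then $\Psi\ge|\varpi t|$. If not, $\Psi\ge\frac K2t^2-C|\varpi|^3$, and Young's inequality gives \eqref{eq.Psi}.

By \eqref{eq.key}, replacing $\varpi t$ with $\varpi d$ costs at most $C[\sigma](D+\eta^2)$. Since $\gamma\bb(k,\varphi)+|B|\varpi d=\int_{\p B}\sigma\varphi$, the proposition follows from \eqref{eq.split}, \eqref{eq.D2} and \eqref{eq.Psi}.
\end{proof}

For the converse bound we prescribe the shape and the volume of the cavity exactly, because $\gamma$ and $\Lambda$ may be arbitrarily large.

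\begin{proposition}\label{prop.upper}
Let $w\in C^\infty(\ol{A^\rho};\R^3)$ be associated with a traction $\sigma$, and let $\|\nabla w\|_{L^\infty}\le M$, $[\sigma]\le M$. For $\e\le c_M$ there is a smooth field $w^\e$, equal to $w$ near $\p B_{1+\rho}$, such that
$$
\|w^\e-w\|_{C^1}\le C_M\e,\qquad\J(\id+\e w^\e)\le\frac{\e^2}2q(w,w)+C_M\e^3 .
$$
\end{proposition}

\begin{proof}
On $\p B$ write $w=b+(d/3+k)\er+w'$, with $b\in\R^3$, $d=d(w)$ and $w'$ tangential. The field $w-b$ does not change if a constant is added to $w$, so $\|w'\|_{C^1}\le CM$. By \eqref{eq.K}, the quantities $\|k\|_{C^2}$, $\gamma\|k\|^2_{C^2}$, $|d|$ and $p|d|$ are at most $C_M$. For small $\e$, the map $\xi(x):=(x+\e w'(x))/|x+\e w'(x)|$ is a diffeomorphism of $\p B$ close to the identity. Set
$$
y^\e:=\e b+\beta\,(1+\e k(\xi))\,\xi\quad\text{on }\p B,
$$
where $\beta>0$ is chosen so that $V(y^\e)=(1+\e d)|B|$. Up to errors $O(\e^3\|k\|^3_{C^1})$, the radial graph of $1+\e k$ has area $4\pi+\e^2\int(k^2+\frac12|\nabla_\tau k|^2)$ and encloses the volume $|B|+\e^2\int k^2$. Therefore $\beta=1+\e d/3+O(\e^2)$, and for $y^\e$ we have
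$$
D=\beta^2\Big(\frac{\e^2}2\bb(k,k)+O(\e^3\|k\|_{C^1}^3)\Big),\qquad\Psi\le\frac K2\e^2d^2+Cp\,\e^3|d|^3 ,
$$
with $d=\Psi=0$ if $\Lambda=+\infty$. By \eqref{eq.split}, $\J(y^\e)\le\frac{\e^2}2q(w,w)+C_M\e^3$. Finally, $y^\e-\id-\e w$ has norm at most $C_M\e^2$ in $C^1(\p B)$. We extend this remainder $0$-homogeneously, multiply it by a radial cut-off function, and add it to $\e w$ to define $\e w^\e$.
\end{proof}

\subsection{The linear problem}
The minimizer $u$ need not be Lipschitz, so the previous propositions cannot be applied to it. We now construct a substitute. For $z\in H^1(S)$, let $\tilde z$ denote its harmonic extension into the balls.

\begin{lemma}\label{lem.rigid}
For every $z\in H^1_\Gamma(S;\R^3)$,
$$
\|\tilde z\|_{H^1(\Omega)}\le C\|\dist(I+\nabla z,SO(3))\|_{L^2(S)},\qquad\|\tilde z\|_{H^1(\Omega)}\le C\|\bE z\|_{L^2(S)} .
$$
\end{lemma}

\begin{proof}
The rigidity estimate \cite[Theorem 3.1]{FJM} provides rotations $R_i$ with $\|I+\nabla z-R_i\|_{L^2(A_i^\rho)}\le C\|\dist(I+\nabla z,SO(3))\|_{L^2(A_i^\rho)}$. Harmonic extension reproduces affine maps, so $\|I+\nabla\tilde z-R_i\|_{L^2(B^i)}\le C\|I+\nabla z-R_i\|_{L^2(A_i^\rho)}$. Both constants are scale invariant. Summing over $i$, we reduce the first inequality to the same one in the fixed domain $\Omega$, which is \cite[Proposition 3.4]{DMNP}. The second follows by applying the first to $\e z$ and letting $\e\to0$.
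\end{proof}

For the unit droplet, we call $z\in H^1(A^r)$ \emph{balanced in $A^r$} if it lies in the domain of $q$ and
$$
\int_{A^r}\Aa\bE z\cdot\bE\phi+q(z,\phi)=0
$$
for all $\phi\in H^1(A^r)$ in the domain of $q$ that vanish near $\p B_{1+r}$. Constant fields are balanced. The next lemma is proved in Appendix~B.

\begin{lemma}\label{lem.reg}
Let $0<r'<r\le\rho$ and let $z$ be balanced in $A^r$. Then $z$ is smooth on $\ol{A^{r'}}$, and $(\Aa\bE z)\er=\sigma\er$ on $\p B$ for a traction $\sigma$ associated with $z$. Moreover, for every $j$,
$$
\|z\|_{C^j(A^{r'})}+[\sigma]\le C_{j,r,r'}\|z\|_{L^2(A^r)} .
$$
\end{lemma}

We say that $w\in\A$ is \emph{$r$-balanced} if, for every $i$, its rescaling about $B^i$ is balanced in $A^r$. Let $\sigma_i$ be the corresponding tractions, transported to $\p B^i$. The formula
$$
\Q(w,v)=\int_S\Aa\bE w\cdot\bE v+\sum_i\int_{\p B^i}\sigma_i\,v\cdot\er
$$
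then extends $\Q(w,\cdot)$ to all of $H^1(S)$. Lemma~\ref{lem.reg}, applied to $w$ minus its mean on each shell, gives $[\sigma_i]^2\le C_r|A_i^r|^{-1}\int_{A_i^r}|\nabla w|^2$. Hence, by \eqref{eq.trace},
\begin{equation}\label{eq.Qb}
|\Q(w,v)|\le C_r\|\nabla w\|_{L^2}\|\nabla v\|_{L^2},\qquad|\Q(w,v)|\le C_r\|\nabla w\|_{L^\infty}\|\nabla v\|_{L^1} .
\end{equation}

\begin{proposition}\label{prop.approx}
For every $\kappa>0$ there exist $r,M>0$, depending only on $\kappa$ and the data, with the following property. For every admissible suspension and every $f$ with $\|f\|_{L^2(S)}\le N$, there is an $r$-balanced field $w\in C^\infty_\Gamma(\ol S;\R^3)$ such that $\|\nabla w\|_{L^\infty}\le M$, $[\sigma_i]\le M$ for all $i$, and
\begin{equation}\label{eq.res}
\Big|\Q(w,v)-\int_Sf\cdot v\Big|\le\kappa\|v\|_{H^1(S)}\quad\text{for all }v\in H^1_\Gamma(S;\R^3).
\end{equation}
\end{proposition}

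\begin{proof}
{\sf Step 1: Removing the load near the droplets.}
Let $3r\le\rho$. The union of the shells $A_i^{3r}$ has measure at most $Cr$, and $\|v\|_{L^6(S)}\le C\|v\|_{H^1(S)}$ by harmonic extension. Setting $f$ to zero on these shells therefore changes $\int_Sf\cdot v$ by at most $Cr^{1/3}\|v\|_{H^1(S)}$. We fix $r$ with $Cr^{1/3}\le\kappa/2$ and assume from now on that $f=0$ in every $A_i^{3r}$.

The minimizer $u$ is then $3r$-balanced. Moreover, $\Q(u,v)=\int_Sf\cdot v$ for all $v\in H^1_\Gamma(S)$: for $v$ vanishing near the spheres this is the Euler--Lagrange equation, and for $v$ supported near a sphere it is an integration by parts. In view of \eqref{eq.Qb}, it suffices to prove the following claim. For every $\kappa'>0$ there is $M$, independent of the suspension and of $f$, such that $u$ lies within $\kappa'$ in $H^1(S)$ of a smooth $r$-balanced field $w$ with $\|\nabla w\|_{L^\infty}\le M$.

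\medskip\noindent{\sf Step 2: A projection onto balanced fields.}
For the unit droplet, let $Z$ be the orthogonal projection of $L^2(A^{3r})$ onto the closure of the fields that are balanced in $A^{3r}$. By Lemma~\ref{lem.reg}, $Zg$ is smooth and balanced in $A^{2r}$. Let $\bar g$ be the mean of $g$ on $A^{3r}$. Since $Z\bar g=\bar g$, the same lemma and the Sobolev--Poincar\'e inequality give
$$
\|Zg-\bar g\|_{C^1(A^{2r})}\le C_r\|g-\bar g\|_{L^2(A^{3r})}\le C_r\|\nabla g\|_{L^{3/2}(A^{3r})} .
$$
Let $\zeta\in C^\infty_c(B_{1+2r})$ be equal to $1$ on $B_{1+r}$, and let $Z_i$, $\zeta_i$ be the rescaled objects about $B^i$. For $g\in H^1_\Gamma(S)$ define
$$
\Pi g:=g+\sum_i\zeta_i\,(Z_ig-g).
$$
The operator $\Pi$ is linear, $\Pi g$ is $r$-balanced and is smooth if $g$ is, $\Pi u=u$, and $f\cdot\Pi g=f\cdot g$. By Poincar\'e's inequality on each shell,
\begin{equation}\label{eq.Pi}
\|\nabla\Pi g\|_{L^\ell(S)}\le C_r\|\nabla g\|_{L^\ell(S)}\quad\text{for }\ell=\tfrac32,\ 2,\ \infty .
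\end{equation}

\medskip\noindent{\sf Step 3: Absence of concentration.}
Suppose that the claim fails for some $\kappa'$. Then there are suspensions and loads $f_n$ for which it fails with $M=n$. We index the corresponding objects by $n$. By Lemma~\ref{lem.rigid}, along a subsequence, $\tilde u_n\rightharpoonup U$ in $H^1_\Gamma(\Omega)$.

The decomposition lemma \cite[Lemma 1.2]{FMP} provides a further subsequence and fields $z_n\in H^1(\Omega)$ such that $(|\nabla z_n|^2)$ is equi-integrable and $|\{z_n\ne\tilde u_n-U\}|\to0$. As $z_n\to0$ in $L^2$, we may multiply $z_n$ by cut-off functions tending slowly to $1$, and so assume that $z_n\in H^1_0(\Omega)$. The field $g_n'':=\tilde u_n-U-z_n$ is bounded in $H^1$, and both it and its gradient tend to $0$ in measure. So $g''_n\to0$ in $L^2(\Omega)$ and in $W^{1,3/2}(\Omega)$.

Fix $\vartheta>0$. By equi-integrability and Lipschitz truncation in $H^1_0(\Omega)$ (see \cite{DMS}), each $z_n$ is within $\vartheta/2$ in $H^1$ of a field in $C^\infty_c(\Omega)$ whose gradient is bounded independently of $n$. Approximating also $U$ by a smooth field, we obtain a decomposition in $H^1_\Gamma(\Omega)$,
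$$
\tilde u_n=g_n+g_n'+g_n'',\qquad g_n\in C^\infty_\Gamma(\ol\Omega),\quad\sup_n\|\nabla g_n\|_{L^\infty}<+\infty,\quad\|g_n'\|_{H^1}\le\vartheta .
$$
Put $w_n:=\Pi_ng_n$ and $e_n:=u_n-w_n=\Pi_ng_n'+\Pi_ng_n''$. By \eqref{eq.Pi}, the gradients of the $w_n$ are uniformly bounded. The equation for $u_n$ gives
$$
\Q_n(e_n,e_n)=\Q_n(e_n,\Pi_ng_n')+\int_{S_n}f_n\cdot g_n''-\Q_n(w_n,\Pi_ng_n'').
$$
By \eqref{eq.Qb} and \eqref{eq.Pi}, the first term on the right is at most $C_r\vartheta\|e_n\|_{H^1}$, and the other two tend to $0$. Lemma~\ref{lem.rigid} yields $\limsup_n\|e_n\|_{H^1(S_n)}\le C_r\vartheta$. For small $\vartheta$ this contradicts the choice of the sequence.
\end{proof}

\subsection{Proof of the linearization theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Fix $\kappa>0$ and let $w$, $\sigma_i$, $M$ be given by Proposition~\ref{prop.approx}. Testing \eqref{eq.res} with $w-u$, we find
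\begin{equation}\label{eq.wu}
\|w-u\|_{H^1(S)}\le C\kappa,\qquad0\le\F(w)-\F(u)=\tfrac12\Q(w-u,w-u)\le C\kappa^2 .
\end{equation}
Below, $o(1)$ denotes a quantity that tends to $0$ with $\e$ at a rate depending only on $\kappa$ and the data. It suffices to prove (a) and (b) with $C\kappa^2+o(1)$ in place of $\omega(\e)$, and with $c$ independent of $\kappa$. One then lets $\kappa$ tend to $0$ slowly with $\e$.

\medskip\noindent{\sf Step 1: Compactness.}
By (iii) and Lemma~\ref{lem.rigid},
\begin{equation}\label{eq.coerc}
\F_\e(v)\ge c\|\tilde v\|^2_{H^1(\Omega)}+\frac1{\e^2}\sum_i\J_i(\id+\e v)-C ,
\end{equation}
and every $\J_i$ is non-negative. Also $\|u\|_{H^1}\le C$ and $\F(u)\le0$. If $\F_\e(v)>1$, then $\|v-u\|^2_{H^1}\le C\F_\e(v)$, and (a) holds. So we assume that $\F_\e(v)\le1$. Then $\det(I+\e\nabla v)>0$ a.e., and $\|v\|_{H^1}$ and $\e^{-2}\sum_i\J_i(\id+\e v)$ are at most $C$.

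\medskip\noindent{\sf Step 2: Lower bound.}
We apply Proposition~\ref{prop.lower} about each droplet, with the traction $\e\sigma_i$. Scaling back, we get
$$
\frac{\J_i(\id+\e v)}{\e^2}\ge\int_{\p B^i}\sigma_i\,v\cdot\er-\frac12q_i(w,w)-C\e M\Big(\int_{A_i^\rho}|\nabla v|^2+\frac{\J_i(\id+\e v)}{\e^2}+M^2a_i^3\Big).
$$
By Step 1 and \eqref{H1}, the remainders add up to $o(1)$.

For the bulk term, let $S':=\{x\in S:|\nabla v(x)|\le\e^{-1/2}\}$, so that $|S\setminus S'|\le C\e$. Set
$$
R:=\frac12\int_{S'}Q(\bE v-\bE w)+\frac1{\e^2}\int_{S\setminus S'}W(I+\e\nabla v).
$$
We use Taylor's formula on $S'$, and the bound $|\nabla w|\le M$ on the small set $S\setminus S'$, to obtain
$$
\frac1{\e^2}\int_SW(I+\e\nabla v)\ge\int_S\Aa\bE w\cdot\Big(\bE v-\frac12\bE w\Big)+R-o(1).
$$
Let $G:=\e\nabla(v-w)$. On $S'$ we have $|G|=o(1)$ and $\dist(I+G,SO(3))\le\e|\bE v-\bE w|+C|G|^2$. On $S\setminus S'$ we have $\dist(I+G,SO(3))\le\dist(I+\e\nabla v,SO(3))+\e M$. So Lemma~\ref{lem.rigid}, applied to $\e(v-w)$, gives $\|v-w\|^2_{H^1}\le CR+o(1)$. Collecting these estimates,
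\begin{align*}
\F_\e(v)&\ge\Q(w,v)-\frac12\Q(w,w)-\int_Sf\cdot v+c\|v-w\|_{H^1}^2-o(1)\\
&=\F(w)+\Big(\Q(w,v-w)-\int_Sf\cdot(v-w)\Big)+c\|v-w\|_{H^1}^2-o(1).
\end{align*}
By \eqref{eq.res} and \eqref{eq.wu}, this is at least $\F(u)+\frac c4\|v-u\|^2_{H^1}-C\kappa^2-o(1)$, which proves (a).

\medskip\noindent{\sf Step 3: Upper bound.}
Define $u^\e$ by modifying $w$ in each shell $A_i^\rho$ according to Proposition~\ref{prop.upper}. Then $\|u^\e-w\|_{W^{1,\infty}}\le C_M\e$ and
$$
\frac1{\e^2}\sum_i\J_i(\id+\e u^\e)\le\frac12\sum_iq_i(w,w)+C_M\e\sum_ia_i^3 .
$$
A Taylor expansion of $W$ yields $\F_\e(u^\e)\le\F(w)+o(1)$, and (b) follows from \eqref{eq.wu}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.gamma}]
The $H^1$ bound follows from \eqref{eq.coerc}. Let $\G_\e$ and $\G$ be the functionals $\F_\e$ and $\F$ without load. The load is a continuous perturbation, so it suffices to treat these. Suppose that $v^\e\to v$ in $L^2$. Applying Theorem~\ref{thm.main} to every $f\in L^2$, we get
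$$
\liminf_{\e\to0}\G_\e(v^\e)\ge\sup_f\Big\{\int_Sf\cdot v+\min_z\Big(\G(z)-\int_Sf\cdot z\Big)\Big\}=\G(v),
$$
because $\G$ is convex and lower semicontinuous. In particular, limits of sequences of bounded energy belong to $\A$. If $v$ is the minimizer $u_f$ for some load $f$, then (a) and (b) provide a recovery sequence. The fields $u_f$ are dense in $(\A,\Q)$, since an element orthogonal to all of them annihilates every $f$. A diagonal argument completes the proof.
\end{proof}

\subsection{Necessity of the restrictions on the pressure}
Neither inequality in \eqref{H2} can be dispensed with, even for a single unit droplet.

\begin{proposition}\label{prop.sharp}
{\rm(a)} Let $\chi(s_0)p>\Lambda$, and let $W$ be locally bounded on $\{\det>0\}$. If $\gamma$ and $\Lambda$ are multiplied by the same large constant, then $\inf\F_\e\to-\infty$ for every $f$.

{\rm(b)} Let $W=\dist^2(\cdot,SO(3))+(\log\det)^2$ on $\{\det>0\}$ and let $\Lambda<+\infty$. If $\gamma=0$, or if $\gamma=\gamma_\e>0$ tends to $0$ fast enough, then $\limsup_{\e\to0}(\inf\F_\e-\inf\F)<0$ for some $f$.
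\end{proposition}

\begin{proof}
(a) Choose $s\in(s_0,1)$ with $\chi(s)p>\Lambda$, and a radial diffeomorphism $y$ equal to $sx$ on $B$ and to $x$ outside $B_{1+\rho}$. Then $\J(y)<0$ by \eqref{eq.split}. Hence $\int_SW(\nabla y)+T\J(y)<0$ for large $T$, and we test $\F_\e$ with $(y-\id)/\e$.

(b) Let $\gamma=0$ and minimize $\F$ on $H^1_\Gamma(S)$. The minimizers are dense as $f$ varies, so we can choose $f$ with $d(u)>0$. Take $w\in C^\infty_\Gamma(\ol\Omega)$ so close to $u$ that $d(w)>0$ and $\F(w)-\frac\Lambda2|B|d(w)^2<\F(u)$. We shall cancel the change of volume by extruding a little solid into the cavity.

Fix a chart that flattens $\p B$ near one of its points, and let $U_r$ be the ball of radius $r$ about that point in the chart. An isotopy compactly supported in $B\cup U_{\e/2}$ can carry a small ball of $U_{\e/2}\setminus\ol B$ onto $B_{1/2}$. Stopping it at a suitable time, we get a diffeomorphism $\Phi$ with $|(\id+\e w)(\Phi(B))|=|B|$. For $r<\e/2$, let $\Theta$ be the identity outside $U_\e$ and, in the chart, the radial map whose piecewise affine profile sends $0,r,\e$ to $0,\e/2,\e$. It preserves $B$, so $y:=(\id+\e w)\circ\Phi\circ\Theta$ satisfies $\J(y)=0$.

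On $S\setminus U_\e$ we have $y=\id+\e w$. On $S\cap(U_\e\setminus U_r)$ the map $\Phi$ plays no role and $W(\nabla y)\le C\e^2/|x|^2$ in the chart, which contributes $O(\e^3)$. On $U_r$ we have $W(\nabla y)\le C_\e r^{-2}$, which contributes $O(C_\e r)$. Taking $r$ small enough, depending on $\e$, we obtain
$$
\limsup_{\e\to0}\F_\e\big((y-\id)/\e\big)\le\frac12\int_SQ(\bE w)-\int_Sf\cdot w<\F(u).
$$
The same competitors work if $\gamma_\e$ is small enough, since by \eqref{eq.q} a surface tension $\gamma_\e$ lowers $\inf\F$ by at most $C\gamma_\e$.
\end{proof}

\section{The nonlinear problem in the presence of many inclusions}

\subsection{Simultaneous linearization and homogenization}
Let $Y:=[-1/2,1/2)^3$, $0<a<1/2$ and $\theta:=|B_a|$. Let $\gamma>0$ and $\Lambda<+\infty$ satisfy $\chi(s_0)p\le\Lambda$, where $p=2\gamma/a$, and set $K:=\Lambda-p/3$. For $\delta>0$ we consider the periodic suspension of \cite{CFLM}. It has a droplet $\delta(i+B_a)$, with surface tension $\delta\gamma$ and bulk modulus $\Lambda$, in each cube $\delta(i+Y)\subset\Omega$, $i\in\mathbb Z^3$, at distance at least $\delta$ from $\p\Omega$. These suspensions are admissible, with $\rho$ and $p_0$ independent of $\delta$. We denote the solid part by $S_\delta$, the energies by $\F_\e^\delta$ and $\F^\delta$, and the minimizer of $\F^\delta$ by $u_\delta$. Fields on $S_\delta$ are identified with their harmonic extensions.

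For a symmetric matrix $F$, the homogenized tensor is defined by
\begin{equation}\label{eq.cell}
\Aah F\cdot F:=\min_z\Big\{\int_{Y\setminus B_a}Q(\bE z)+\gamma\,\bb_a(P\varphi)+K\theta d^2\Big\}.
\end{equation}
Here $z-Fy$ is $Y$-periodic and of class $H^1$, $\varphi:=z\cdot\er\in H^1(\p B_a)$, and
$$
d:=\frac1\theta\int_{\p B_a}\varphi,\qquad\bb_a(\psi):=\int_{\p B_a}\Big(|\nabla_\tau\psi|^2-\frac2{a^2}\psi^2\Big).
$$
It is proved in \cite[Theorem 4.1 and Remark 4.2]{CFLM} that $\Aah$ is positive definite and that, for every $f\in L^2(\Omega)$, suitable extensions of $u_\delta$ converge weakly in $H^1(\Omega)$ to the minimizer $u_{\rm hom}$ on $H^1_\Gamma(\Omega)$ of
$$
\F_{\rm hom}(v):=\frac12\int_\Omega\Aah\bE v\cdot\bE v-(1-\theta)\int_\Omega f\cdot v .
$$

\begin{theorem}\label{thm.hom}
Let $\e_n\to0$ and $\delta_n\to0$ be arbitrary sequences. The functionals $\F^{\delta_n}_{\e_n}$, extended by $+\infty$, are equi-coercive in $H^1(\Omega)$ and $\Gamma$-converge to $\F_{\rm hom}$ in $L^2(\Omega;\R^3)$. If $\F^{\delta_n}_{\e_n}(v_n)-\inf\F^{\delta_n}_{\e_n}\to0$, then
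$$
v_n\rightharpoonup u_{\rm hom}\ \text{ in }H^1(\Omega),\qquad\|v_n-u_{\delta_n}\|_{H^1(S_{\delta_n})}\to0 .
$$
\end{theorem}

\begin{proof}
Equi-coercivity is \eqref{eq.coerc}. The characteristic functions of $S_\delta$ converge weakly$^*$ to $1-\theta>0$. So all $H^1$-bounded extensions of $u_\delta$, including the harmonic one, have the limit $u_{\rm hom}$, and
$$
\min\F^\delta=-\frac12\int_{S_\delta}f\cdot u_\delta\longrightarrow-\frac{1-\theta}2\int_\Omega f\cdot u_{\rm hom}=\min\F_{\rm hom}.
$$
Since $\omega$ in Theorem~\ref{thm.main} does not depend on $\delta$, we get $\inf\F^{\delta_n}_{\e_n}\to\min\F_{\rm hom}$, as well as the convergence of almost minimizers. This holds for every $f$, and $\int_{S_{\delta_n}}f\cdot v_n\to(1-\theta)\int_\Omega f\cdot v$ whenever $v_n\to v$ in $L^2$. The duality argument in the proof of Corollary~\ref{cor.gamma} then gives the $\Gamma$-convergence.
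\end{proof}

\begin{remark}
By the last convergence, the corrector for the strain found in \cite{CFLM} also describes the nonlinear almost minimizers. Periodicity enters only through the linear problem. Theorem~\ref{thm.main} transfers to the nonlinear model, in the same way, any homogenization result for random or polydisperse admissible suspensions.\hfill\P
\end{remark}

\subsection{Elastic enhancement}
In this subsection only $\gamma>0$ and $0<K<+\infty$ are needed. Suppose first that the elastomer is isotropic, so that $Q(F)=2\mu|F|^2+\lambda(\tr F)^2$ for symmetric $F$. Set
$$
m:=\lambda+2\mu,\qquad\frac1{m_*}:=\frac{1-\theta}m+\frac\theta{K+\frac43\mu},\qquad Q_*(F):=2\mu|F|^2+(m_*-2\mu)(\tr F)^2 .
$$
The form $Q_*$ is given by Hill's formula \cite{Hill} for a mixture of two solids with the same shear modulus. As in that classical case, the exact solution below is a gradient.

\begin{theorem}\label{thm.enh}
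Let $0<a<1/2$ and let $F$ be symmetric. The difference $\Aah F\cdot F-Q_*(F)$ is zero if $\gamma=2\mu a$, non-negative if $\gamma>2\mu a$, and non-positive if $\gamma<2\mu a$. In the last two cases it is non-zero unless $F$ is a multiple of $I$. Consequently:
\begin{itemize}
\item[(a)] for trace-free $F\ne0$, we have $\Aah F\cdot F>\Aa F\cdot F$ if and only if $\gamma>2\mu a$;
\item[(b)] $\Aah F\cdot F>\Aa F\cdot F$ for all $F\ne0$ if and only if $\gamma>2\mu a$ and $K>\lambda+\frac23\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $z$ compete in \eqref{eq.cell}, and extend it to $B_a$. We have
$$
Q(\bE z)=\mu|\curl z|^2+m(\dive z)^2-4\mu\tr\cof\nabla z,\qquad\int_Y\tr\cof\nabla z=\tr\cof F .
$$
After scaling, \eqref{eq.null} becomes
$$
2\int_{B_a}\tr\cof\nabla z=\frac1a\int_{\p B_a}|z_\tau-a\nabla_\tau\varphi|^2-a\,\bb_a(P\varphi)+\frac23\theta d^2 .
$$
The energy in \eqref{eq.cell} therefore equals $\mathcal W(z)+(\gamma-2\mu a)\,\bb_a(P\varphi)$, where
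$$
\mathcal W(z):=\int_{Y\setminus B_a}\!\big(\mu|\curl z|^2+m(\dive z)^2\big)+\Big(K+\frac43\mu\Big)\theta d^2+\frac{2\mu}a\int_{\p B_a}|z_\tau-a\nabla_\tau\varphi|^2-4\mu\tr\cof F .
$$
Since $\int_{Y\setminus B_a}\dive z+\theta d=\tr F$, the Cauchy--Schwarz inequality gives
$$
\mathcal W(z)\ge m_*(\tr F)^2-4\mu\tr\cof F=Q_*(F).
$$
Equality holds if $\curl z=0$, $\dive z=(m_*/m)\tr F$ and $z_\tau=a\nabla_\tau\varphi$. To achieve it, we look for $h$ such that $h-\frac12Fy\cdot y$ is $Y$-periodic and
$$
\Delta h=\frac{m_*}m\tr F\ \text{ in }Y\setminus\ol B_a,\qquad h=a\,\p_rh\ \text{ on }\p B_a .
$$
The outer normal of $Y\setminus B_a$ is $-\er$, so this is a coercive Robin problem, and it has a smooth solution. The field $z_*:=\nabla h$ satisfies the three conditions, whence $\mathcal W(z_*)=Q_*(F)$. This proves the equality for $\gamma=2\mu a$ and the two weak inequalities.

The functional $\mathcal W$ is the cell energy for $\gamma=2\mu a$, so $z_*$ is its only minimizer up to constants. If $\gamma\ne2\mu a$, the equality $\Aah F\cdot F=Q_*(F)$ therefore forces $P(z_*\cdot\er)=0$. Then $h=a\p_rh$ is affine on $\p B_a$. It follows that $h$ has the same Laplacian and the same Cauchy data on $\p B_a$ as a function $c_1|y|^2+c_2/|y|+b\cdot y+c_3$. By unique continuation the two functions agree in the connected set $\R^3\setminus\bigcup_{i\in\mathbb Z^3}(i+\ol B_a)$. As $\nabla h-Fy$ is bounded, $F=2c_1I$.

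Statement (a) follows because $Q_*=Q$ on trace-free matrices. If $K>\lambda+\frac23\mu$, then $m_*>m$, which gives the sufficiency in (b). If $K\le\lambda+\frac23\mu$, the competitor $z=y$ shows that $\Aah I\cdot I\le\Aa I\cdot I$. Together with (a), this gives the necessity.
\end{proof}

This extends \cite[Proposition 4.4]{CFLM} to all strains and volume fractions. By contrast, the enhancement for general elasticities anticipated in \cite[Remark 4.5]{CFLM} does not hold. A droplet cuts the stiff fibers of an anisotropic solid, and their ends can slide along its surface.

\begin{proposition}\label{prop.aniso}
Let $0<a<1/2$, $Q(G)=|G|^2+TG_{33}^2$ for symmetric $G$, and $F=\vec e_3\otimes\vec e_3$. If $T$ is large enough, depending only on $a$, then $\Aah F\cdot F<\Aa F\cdot F$ for all $\gamma$ and $K$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a smooth function that vanishes within distance $r$ of the poles $\pm a\vec e_3$, equals $1$ at distance larger than $2r$, and satisfies $|\nabla\zeta|\le C/r$. Set $z_3:=y_3\zeta$. For a small fixed $r$,
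$$
\iota:=\int_{Y\setminus B_a}(\p_3z_3)^2\le1-\theta+Cr<1 .
$$
Let $\psi\in C_c^\infty(a-r/2,a+r/2)$ satisfy $\psi(a)=1$, and set
$$
(z_1,z_2):=-\psi(|y|)\,y_3z_3\,\frac{(y_1,y_2)}{y_1^2+y_2^2}.
$$
The field $z$ is smooth, $z-Fy$ has compact support in the interior of $Y$, and $z\cdot\er=0$ on $\p B_a$. The droplet terms in \eqref{eq.cell} thus vanish, and $\Aah F\cdot F\le C_a+\iota T$. For large $T$ this is less than $1+T=\Aa F\cdot F$.
\end{proof}

\appendix
\section{Wulff's inequality for parametrized surfaces}

Let $\mathcal K$ be a convex body with $0$ in its interior and with support function $h$. Let $y:\p B_r\to\R^3$ be Lipschitz, not necessarily injective, with $V(y)\ge0$. Then
\begin{equation}\label{eq.wulff}
\int_{\p B_r}h(\n_y)\ge3|\mathcal K|^{1/3}V(y)^{2/3}.
\end{equation}
To see this, extend $y$ to a Lipschitz map on $B_r$, and let $\nu(\xi):=\sum_{y(x)=\xi}\operatorname{sign}\det\nabla y(x)$ be its degree. This is an integer valued function with compact support and integral $V(y)$. For $X\in C^1_c(\R^3;\mathcal K)$, the area formula and Piola's identity give
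$$
\int_{\R^3}\nu\dive X=\int_{B_r}(\dive X)(y)\det\nabla y=\int_{\p B_r}X(y)\cdot\n_y\le\int_{\p B_r}h(\n_y).
$$
So $\nu\in BV(\R^3)$, and its anisotropic total variation is at most $\int_{\p B_r}h(\n_y)$. By the coarea formula, that variation is at least the sum of the anisotropic perimeters of the sets $E_j:=\{\nu\ge j\}$, $j\ge1$. Wulff's inequality for sets \cite[Chapter 20]{Maggi} bounds each of these from below by $3|\mathcal K|^{1/3}|E_j|^{2/3}$. Since $\sum_j|E_j|^{2/3}\ge(\sum_j|E_j|)^{2/3}\ge V(y)^{2/3}$, we obtain \eqref{eq.wulff}. Taking $\mathcal K=\ol B$ and replacing $y$ by $-y$ if necessary, we get for every Lipschitz $y$
\begin{equation}\label{eq.iso}
\int_{\p B_r}|\n_y|\ge(36\pi)^{1/3}|V(y)|^{2/3}.
\end{equation}

\section{Regularity near a droplet}

We prove Lemma~\ref{lem.reg}. The point is that its constant does not depend on $\gamma$ and $\Lambda$. Suppose, more generally, that
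\begin{equation}\label{eq.inhom}
\int_{A^r}(\Aa\bE z+G)\cdot\bE\phi+q(z,\phi)=0
\end{equation}
for all the test fields $\phi$ in the definition of a balanced field, with $G\in L^2$. Let $\zeta$ be a radial cut-off function equal to $1$ near $\p B$ and to $0$ near $\p B_{1+r}$. We take $\phi=\zeta^2z$, note that $q(z,\phi)=q(z,z)\ge0$, and apply Korn's inequality to $\zeta z$. This gives
\begin{equation}\label{eq.cacc}
\|\nabla(\zeta z)\|^2_{L^2}+q(z,z)\le C_{r,\zeta}\int_{A^r\cap\operatorname{supp}\zeta}\big(|z|^2+|G|^2\big),
\end{equation}
with a constant independent of $q$.

Now let $z$ be balanced, and set $z_R(x):=R^Tz(Rx)$ for $R\in SO(3)$. The form $q$ and its domain are invariant under this action. Hence $z_R$ is balanced for the same $q$ and for a rotated tensor that depends smoothly on $R$. The difference quotients of $z_R$ along one-parameter subgroups therefore satisfy \eqref{eq.inhom} with $|G|\le C|\nabla z_R|$. By \eqref{eq.cacc}, the derivatives of $R\mapsto z_R$ at $R=I$ belong to $H^1$ of any smaller shell and to the domain of $q$. They again satisfy an equation of the form \eqref{eq.inhom}, in which $G$ involves only gradients of derivatives of lower order. By induction, all tangential derivatives of $z$ and $\nabla z$ are bounded in $L^2$ of any smaller shell by a multiple of $\|z\|_{L^2(A^r)}$.

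The equation $\dive(\Aa\bE z)=0$ is strongly elliptic, so it can be solved for $\p_r^2z$. This gives the same bounds for all remaining derivatives, and Sobolev's embedding gives the $C^j$ estimate. An integration by parts now shows that $(\Aa\bE z)\er=\sigma\er$ on $\p B$, where
$$
\sigma=-\gamma(\Delta_\tau+2)P(z\cdot\er)+\varpi .
$$
Here $\varpi=Kd(z)$ if $\Lambda<+\infty$, and $\varpi$ is the multiplier of the constraint $d(z)=0$ otherwise. The number $\varpi$ is the mean of $\sigma$, and $\Delta_\tau+2$ is invertible on the range of $P$. Schauder's estimate thus yields $[\sigma]\le C\|\sigma\|_{C^1(\p B)}\le C\|z\|_{C^2(A^{r'})}$, which completes the proof.

\begin{thebibliography}{99}

\bibitem{ADMLP} R.~Alicandro, G.~Dal Maso, G.~Lazzaroni and M.~Palombaro. Derivation of a linearised elasticity model from singularly perturbed multiwell energy functionals. {\it Arch. Ration. Mech. Anal.} {\bf 230}, 1--45 (2018).

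\bibitem{CFLM} J.~Casado D\'iaz, G.A.~Francfort, O.~Lopez-Pamies and M.G.~Mora. Liquid filled elastomers: from linearization to elastic enhancement. arXiv:2309.03630 (2023). Statement numbers refer to this version.

\bibitem{CL} M.~Cicalese and G.P.~Leonardi. A selection principle for the sharp quantitative isoperimetric inequality. {\it Arch. Ration. Mech. Anal.} {\bf 206}, 617--643 (2012).

\bibitem{DMNP} G.~Dal Maso, M.~Negri and D.~Percivale. Linearized elasticity as $\Gamma$-limit of finite elasticity. {\it Set-Valued Anal.} {\bf 10}, 165--183 (2002).

\bibitem{DMS} L.~Diening, J.~M\'alek and M.~Steinhauer. On Lipschitz truncations of Sobolev functions (with bounded and variable exponent) and their selected applications. {\it ESAIM Control Optim. Calc. Var.} {\bf 14}, 211--232 (2008).

\bibitem{FMP} I.~Fonseca, S.~M\"uller and P.~Pedregal. Analysis of concentration and oscillation effects generated by gradients. {\it SIAM J. Math. Anal.} {\bf 29}, 736--756 (1998).

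\bibitem{FJM} G.~Friesecke, R.D.~James and S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. {\it Comm. Pure Appl. Math.} {\bf 55}, 1461--1506 (2002).

\bibitem{Fu} B.~Fuglede. Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$. {\it Trans. Amer. Math. Soc.} {\bf 314}, 619--638 (1989).

\bibitem{GLLP} K.~Ghosh, V.~Lef\`evre and O.~Lopez-Pamies. Homogenization of elastomers filled with liquid inclusions: the small-deformation limit. {\it J. Elasticity} (2023), arXiv:2207.09754.

\bibitem{GLP} K.~Ghosh and O.~Lopez-Pamies. Elastomers filled with liquid inclusions: theory, numerical implementation, and some basic results. {\it J. Mech. Phys. Solids} {\bf 166}, 104930 (2022).

\bibitem{GN} A.~Gloria and S.~Neukamm. Commutability of homogenization and linearization at identity in finite elasticity and applications. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 28}, 941--964 (2011).

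\bibitem{Hill} R.~Hill. Elastic properties of reinforced solids: some theoretical principles. {\it J. Mech. Phys. Solids} {\bf 11}, 357--372 (1963).

\bibitem{JS} M.~Jesenko and B.~Schmidt. Closure and commutability results for $\Gamma$-limits and the geometric linearization and homogenization of multi-well energy functionals. arXiv:1308.0963 (2013).

\bibitem{KM} M.~Kru\v z\'ik and E.~Mainini. Linearization of finite elasticity with surface tension. arXiv:2312.08783 (2023).

\bibitem{Maggi} F.~Maggi. {\it Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press (2012).

\bibitem{MSW} F.~Mancarella, R.W.~Style and J.S.~Wettlaufer. Surface tension and the Mori--Tanaka theory of non-dilute soft composite solids. arXiv:1512.08089 (2015).

\bibitem{MR} M.G.~Mora and F.~Riva. Pressure live loads and the variational derivation of linear elasticity. arXiv:2203.04078 (2022).

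\bibitem{MN} S.~M\"uller and S.~Neukamm. On the commutability of homogenization and linearization in finite elasticity. {\it Arch. Ration. Mech. Anal.} {\bf 201}, 465--500 (2011).

\bibitem{NR} S.~Neukamm and K.~Richter. Linearization and homogenization of nonlinear elasticity close to stress-free joints. arXiv:2406.04831 (2024).

\bibitem{SHK} M.~\v Smejkal, M.~Hor\'ak and M.~Kru\v z\'ik. Finite-strain second-gradient elasticity with an energetic surface: existence of minimizers, incremental theory and elastocapillary beading. arXiv:2611.09587 (2026).

\bibitem{Style} R.W.~Style, R.~Boltyanskiy, B.~Allen, K.E.~Jensen, H.P.~Foote, J.S.~Wettlaufer and E.R.~Dufresne. Stiffening solids with liquid inclusions. {\it Nature Physics} {\bf 11}, 82--87 (2015).

\end{thebibliography}
\end{document}
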